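\documentclass[12pt]{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\Top}{\operatorname{top}}

\title[Homology of $k$-graphs and their realisations]{An elementary comparison of the homology of a higher-rank graph and of its realisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kumjian, Pask and Sims that the homology of a $k$-graph is naturally isomorphic to the singular homology of its topological realisation. We use nothing about singular homology beyond its definition. The main tool is one explicit chain homotopy, which subdivides singular cubes and magnifies the cells of the realisation at the same rate, and which therefore vanishes on cellular chains.
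\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove directly from the definitions that the homology of a $k$-graph $\Lambda$ is that of its topological realisation $X_\Lambda$.

Higher-rank graphs originate in the work of Kumjian and Pask on $C^*$-algebras \cite{KP}. Their realisations were constructed by Kaliszewski, Kumjian, Quigg and Sims \cite{KKQS}. Their homology was defined by Kumjian, Pask and Sims, who showed that the canonical map from $H_*(\Lambda)$ to Massey's cubical singular homology of $X_\Lambda$ is a natural isomorphism \cite[Theorem~6.3]{KPS}. Gillaspy and Wu \cite{GW} later used the realisation to compare $H_*(\Lambda)$ with the homology of $\Lambda$ as a category.

The proof in \cite{KPS} adapts \cite[Theorem~2.27]{Hatcher}, and draws on most of the basic theory of singular homology. It uses long exact sequences, the Five Lemma, and the theorem on good pairs, which rests in turn on homotopy invariance and excision. It needs the homology of spheres, and the fact that the identity cube generates the top homology group of $(\bI^r, \partial\bI^r)$. It also invokes a uniqueness theorem for homology theories to pass between cubes and simplices. One can instead quote the cellular homology theorem \cite[Theorem~2.35]{Hatcher} for the CW complex $X_\Lambda$ and identify its cellular chain complex; see \cite[Section~3]{Kahl} for the relation between cubical, cellular and singular chains. That route again depends on exact sequences, excision and the homology of spheres.

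We need none of these results. We show that a singular chain whose boundary is a combination of cells is itself a combination of cells plus a boundary. This gives injectivity and surjectivity together. The point is to perform two operations at once: we cut each singular cube into pieces of side $1/c$, and we magnify each cell of $X_\Lambda$ about its centre by the factor $c$, collapsing the overflow onto its boundary. On a cell the two operations cancel exactly, for every real $c \ge 1$. Varying $c$ therefore gives a chain homotopy which is zero on cells. For large $c$ it splits a given chain into parts that can be treated one cell at a time.

The ingredients have precedents. We retain the induction on dimension from \cite{Hatcher, KPS}, and applying the inductive hypothesis to the boundary of a cell is a familiar device. Subdivision of singular cubes and the prism operator are standard \cite[Chapter~VII]{Massey}. Collapsing a trisected cubical set onto its central subcubes is a tool in Krishnan's work on cubical approximation \cite[Section~3]{Krishnan}. The form of Proposition~\ref{prop:deform} is that of the deformation theorem of Federer and Fleming \cite{FF}, without estimates. Our contribution is the coupled homotopy of Lemma~\ref{lem:zoom}, for which we know of no earlier source, and the proof that it makes possible.

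In Section~\ref{sec:prelims} we fix notation and describe the cells of $X_\Lambda$. In Section~\ref{sec:comparison} we state and prove the theorem.

\section{Preliminaries}\label{sec:prelims}

We follow the conventions of \cite{KPS}. A \emph{$k$-graph} is a nonempty countable category $\Lambda$ with a functor $d : \Lambda \to \NN^k$ such that each decomposition $d(\lambda) = m + n$ comes from a unique factorisation $\lambda = \mu\nu$ with $d(\mu) = m$ and $d(\nu) = n$. Morphisms of $k$-graphs are functors which preserve $d$. For $m \le n \le d(\lambda)$ in $\NN^k$, we write $\lambda(m,n)$ for the middle term when $\lambda$ is factorised with degrees $m$, $n-m$ and $d(\lambda) - n$.

Let $Q_r(\Lambda)$ consist of the $\lambda$ whose degree has the form $e_{i_1} + \cdots + e_{i_r}$ with $i_1 < \cdots < i_r$. The faces of such a $\lambda$ are $F^0_j\lambda = \lambda(0, d(\lambda) - e_{i_j})$ and $F^1_j\lambda = \lambda(e_{i_j}, d(\lambda))$. Then $H_*(\Lambda)$ is the homology of the complex $C_r(\Lambda) = \ZZ Q_r(\Lambda)$ with boundary
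\begin{equation}\label{eq:boundary}
\partial = \sum_i (-1)^{i+1} (F^1_i - F^0_i).
\end{equation}

Let $\bI = [0,1]$. A \emph{singular $n$-cube} in a space $X$ is a continuous map $T : \bI^n \to X$. Its face $F^\ell_i T$ is obtained by setting $t_i = \ell$, and $T$ is \emph{degenerate} if it is independent of one of its variables. Let $S_n(X)$ be the free abelian group on the singular $n$-cubes modulo the degenerate ones, so that the nondegenerate cubes form a basis. As in \cite{KPS, Massey}, $H^{\Top}_*(X)$ is the homology of the complex $S(X)$ with boundary~\eqref{eq:boundary}. We use the same symbol for a continuous map $f$ and the chain map $T \mapsto f \circ T$, and regard $S(A)$ as a subcomplex of $S(X)$ when $A \subseteq X$.

The \emph{topological realisation} $X_\Lambda$ is the quotient of $\bigsqcup_{\mu \in \Lambda} \{\mu\} \times [0, d(\mu)]$, where $[0,d(\mu)] \subseteq \RR^k$, in which
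\begin{equation}\label{eq:sim}
[\mu,s] = [\nu,t] \iff \mu(\lfloor s\rfloor, \lceil s\rceil) = \nu(\lfloor t\rfloor, \lceil t\rceil) \text{ and } s - \lfloor s\rfloor = t - \lfloor t\rfloor.
\end{equation}
Floors and ceilings are taken coordinatewise. Each $\lambda \in Q_r(\Lambda)$ as above gives a singular cube $\iota_\lambda(t) = [\lambda, \sum_j t_j e_{i_j}]$, and we define $\Phi : C_*(\Lambda) \to S(X_\Lambda)$ by $\Phi(\lambda) = \iota_\lambda$.

The following is the cubical version of a $\Delta$-complex \cite[Section~2.1]{Hatcher}.

\begin{dfn}
A \emph{cube complex} is a space $X$ with a family of singular cubes $\iota_\lambda : \bI^{|\lambda|} \to X$ of bounded dimension, called \emph{cells}, such that
\begin{enumerate}
\item[(C1)] every face of a cell is a cell;
\item[(C2)] each point of $X$ is $\iota_\lambda(t)$ for exactly one pair $(\lambda,t)$ with $t \in (0,1)^{|\lambda|}$; and
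\item[(C3)] the cells define a quotient map $\bigsqcup_\lambda \bI^{|\lambda|} \to X$.
\end{enumerate}
We write $K(X)$ for the subcomplex of $S(X)$ spanned by the cells.
\end{dfn}

For example, $\bI^r$ and its boundary $\partial\bI^r$ are cube complexes, with their faces of all dimensions as cells.

\begin{lem}\label{lem:cells}
Let $\Lambda$ be a $k$-graph. The $\iota_\lambda$ make $X_\Lambda$ a cube complex, and $\Phi$ is an isomorphism of complexes from $C_*(\Lambda)$ onto $K(X_\Lambda)$.
\end{lem}
\begin{proof}
By~\eqref{eq:sim}, we have $[\mu,t] = [\mu(m,n), t-m]$ whenever $m,n \in \NN^k$ and $m \le t \le n \le d(\mu)$. In particular $F^\ell_j \iota_\lambda = \iota_{F^\ell_j\lambda}$, so (C1) holds and $\Phi$ is a chain map. Taking $m = \lfloor t\rfloor$ and $n = \lceil t\rceil$ gives existence in (C2), and~\eqref{eq:sim} gives uniqueness. The same identity shows that $[0,d(\mu)]$ is a finite union of closed cubes on each of which $t \mapsto [\mu,t]$ is a copy of some $\iota_\lambda$, and (C3) follows. By (C2) the cells are distinct and nondegenerate, so $\Phi$ is injective.
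\end{proof}

We quote just two results, both from general topology. One is Lebesgue's covering lemma. The other is that the product of a quotient map with the identity map of a compact interval is a quotient map \cite[Proposition~A.17]{Hatcher}.

\section{Comparison with singular homology}\label{sec:comparison}

In this section we prove the following result.

\begin{thm}[{\cite[Theorem~6.3]{KPS}}]\label{thm:main}
For every $k$-graph $\Lambda$ and every $r \ge 0$, the chain map $\Phi$ induces an isomorphism $\Phi_* : H_r(\Lambda) \to H^{\Top}_r(X_\Lambda)$ which is natural in $\Lambda$.
\end{thm}

We begin by defining magnification and subdivision. For $c > 0$ and $t \in \RR$, let
\[
\zeta_c(t) = \text{the point of $\bI$ nearest to } \tfrac12 + c\big(t - \tfrac12\big),
\]
and let $\zeta_c$ act on vectors coordinatewise. If $c \ge 1$, then $\zeta_c$ fixes $0$ and $1$, and
\begin{equation}\label{eq:cancel}
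\zeta_c \circ \zeta_{1/c} = \zeta_1.
\end{equation}
For $j \in \ZZ^n$, the singular cube $t \mapsto \zeta_1(t+j)$ in $\bI^n$ is the identity if $j = 0$, and is degenerate otherwise.

Fix a cube complex $X$ and an integer $N \ge 1$. For $c \in [1,N]$, define $R_c : X \to X$ by
\[
R_c(\iota_\lambda(t)) = \iota_\lambda(\zeta_c(t)).
\]
By (C2) we may take this as the definition for $t \in (0,1)^{|\lambda|}$. It then holds for all $t \in \bI^{|\lambda|}$, because $\zeta_c$ commutes with the inclusions of faces. So (C3) implies that $(c,x) \mapsto R_c(x)$ is continuous on $[1,N] \times X$.

For a singular $n$-cube $T$ in $X$, put
\[
T^c_j(t) = T\big(\zeta_{1/c}(t+j)\big) \qquad\text{and}\qquad \Sd_N T = \sum_j T^N_j,
\]
where $j$ ranges over $\{-N, \dots, N\}^n$. If $T$ is degenerate then so is each $T^c_j$, so $\Sd_N$ is defined on $S(X)$. For example, $\Sd_3$ cuts an $n$-cube into $3^n$ equal pieces, and $R_3$ stretches the central piece of each cell over the whole cell.

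\begin{lem}\label{lem:zoom}
The map $\Sd_N$ commutes with $\partial$. If $z \in S(X)$ and $\partial z \in K(X)$, then $R_N \Sd_N z - z \in \partial S(X)$.
\end{lem}
\begin{proof}
For $c \in [1,N]$ we have $F^1_i(T^c_j) = F^0_i(T^c_{j+e_i})$, while $\zeta_{1/c}(-N) = 0$ and $\zeta_{1/c}(N+1) = 1$. So summation over $j_i$ telescopes, and gives
\begin{equation}\label{eq:telescope}
\sum_j (F^1_i - F^0_i)(T^c_j) = \sum_{j'} \big((F^1_i T)^c_{j'} - (F^0_i T)^c_{j'}\big),
\end{equation}
where $j'$ is $j$ with its $i$th entry deleted. This proves the first assertion.

Define $D : S_n(X) \to S_{n+1}(X)$ by
\[
DT = \sum_j \Big( (s,t) \mapsto R_{c(s)}\big(T^{c(s)}_j(t)\big) \Big), \qquad c(s) = 1 + (N-1)s;
\]
again degenerate cubes are sent to zero. The faces $s = 1$ add up to $R_N \Sd_N T$, and the faces $s = 0$ add up to $\sum_j T^1_j = T$. The remaining faces telescope as in~\eqref{eq:telescope}, with signs reversed because $s$ is now the first variable. Hence
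\[
\partial D + D\partial = R_N \Sd_N - \operatorname{id}.
\]
If $T$ is a cell $\iota_\lambda$, then~\eqref{eq:cancel} gives $R_c(T^c_j(t)) = \iota_\lambda(\zeta_1(t+j))$. This is independent of $c$, so every term of $DT$ is degenerate. Thus $D$ vanishes on $K(X)$, and $R_N \Sd_N z - z = \partial Dz$.
\end{proof}

We also need a calculation in a single cube.

\begin{lem}\label{lem:cube}
Let $r \ge 1$. If $b \in S(\bI^r)$ and $\partial b \in K(\bI^r)$, then
\[
b \in S(\partial\bI^r) + K(\bI^r) + \partial S(\bI^r).
\]
\end{lem}
\begin{proof}
Regard $\bI^r$ as $\bI \times \bI^{r-1}$, and write $\partial b = \{0\} \times u + \{1\} \times v + \bI \times w$ with $u,v,w \in K(\bI^{r-1})$. The terms of $\partial\partial b = 0$ which lie in $\{1\} \times \bI^{r-1}$ give $w = -\partial v$. So $b' = b - \bI \times v$ has boundary $\{0\} \times (u+v)$.

For a singular cube $T = (T_1, \dots, T_r)$ in $\bI^r$, let
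\[
(PT)(s,t) = (sT_1(t), T_2(t), \dots, T_r(t)).
\]
Then $\partial P + P\partial = \operatorname{id} - f$, where $f$ is the projection onto $\{0\} \times \bI^{r-1}$. If $T$ lies in that face, then $PT$ is degenerate. So $P\partial b' = 0$, and $b = fb' + \bI \times v + \partial Pb'$.
\end{proof}

\begin{prop}\label{prop:deform}
Let $X$ be a cube complex. If $z \in S(X)$ and $\partial z \in K(X)$, then $z \in K(X) + \partial S(X)$.
\end{prop}
\begin{proof}
We argue by induction on the largest dimension $r$ of a cell. If $r = 0$, then $X$ is discrete and $S(X) = K(X)$.

Suppose that $r \ge 1$, and let $\lambda$ range over the $r$-dimensional cells. Put
\[
E_\lambda = \iota_\lambda\big((0,1)^r\big), \qquad
X' = X \setminus \bigcup_\lambda E_\lambda, \qquad
U = X \setminus \bigcup_\lambda \iota_\lambda\big([\tfrac13, \tfrac23]^r\big).
\]
By (C1) and (C2), $E_\lambda$ meets neither $\iota_\lambda(\partial\bI^r)$ nor the image of any other cell. So (C3) shows that $U$ and the $E_\lambda$ form an open cover of $X$, that $\iota_\lambda : (0,1)^r \to E_\lambda$ is a homeomorphism, and that the closed set $X'$ is a cube complex whose cells are those of dimension less than $r$.

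The image of $t \mapsto \zeta_{1/N}(t+j)$ is a box with sides of length at most $1/N$. So by Lebesgue's lemma there is an $N \ge 3$ such that
\[
\Sd_N z = a + \sum_\lambda a_\lambda,
\]
a finite sum with $a \in S(U)$ and $a_\lambda \in S(E_\lambda)$. Let $g_\lambda = \zeta_N \circ \iota_\lambda^{-1} : E_\lambda \to \bI^r$, and let $b_\lambda = g_\lambda a_\lambda$. Since $N \ge 3$, we have $g_\lambda(U \cap E_\lambda) \subseteq \partial\bI^r$ and $R_N(U) \subseteq X'$. Hence Lemma~\ref{lem:zoom} gives
\begin{equation}\label{eq:split}
z \in \sum_\lambda \iota_\lambda b_\lambda + S(X') + \partial S(X).
\end{equation}

Fix $\lambda$. We have $\partial a_\lambda = \Sd_N \partial z - \partial a - \sum_{\mu \ne \lambda} \partial a_\mu$, and $\partial z$ is a combination of cells. Each cube occurring in $\partial a_\lambda$ lies in $E_\lambda$, so it either lies in $U$ or is one of the pieces $(\iota_\lambda)^N_j$. In the first case $g_\lambda$ maps it into $\partial\bI^r$. In the second, by~\eqref{eq:cancel}, $g_\lambda$ maps it to the identity cube or to a degenerate cube. Therefore
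\[
\partial b_\lambda = y + w \quad\text{for some $y \in S(\partial\bI^r)$ and $w \in K(\bI^r)$.}
\]
Since $\partial y = -\partial w \in K(\partial\bI^r)$, the inductive hypothesis for $\partial\bI^r$ provides $x \in S(\partial\bI^r)$ with $y - \partial x \in K(\partial\bI^r)$. Lemma~\ref{lem:cube} now applies to $b_\lambda - x$, and shows that $b_\lambda \in S(\partial\bI^r) + K(\bI^r) + \partial S(\bI^r)$.

Substituting into~\eqref{eq:split}, we obtain $z' \in S(X')$ with $z - z' \in K(X) + \partial S(X)$. Then $\partial z' \in K(X) \cap S(X') = K(X')$, and the inductive hypothesis for $X'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Lemma~\ref{lem:cells} to identify $\Phi$ with the inclusion of $K(X_\Lambda)$ in $S(X_\Lambda)$. By Proposition~\ref{prop:deform}, any chain $z$ with $\partial z \in K(X_\Lambda)$ has the form $w + \partial x$ with $w \in K(X_\Lambda)$, and then $\partial w = \partial z$. Taking $z$ to be a cycle shows that $\Phi_*$ is surjective. Taking $z$ to be a chain whose boundary is a given cycle of $K(X_\Lambda)$ shows that $\Phi_*$ is injective.

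A $k$-graph morphism $\theta : \Lambda \to \Gamma$ preserves factorisations, so by~\eqref{eq:sim} it induces a continuous map $\widetilde\theta[\mu,t] = [\theta(\mu),t]$ from $X_\Lambda$ to $X_\Gamma$. Since $\widetilde\theta \circ \iota_\lambda = \iota_{\theta(\lambda)}$, both $\Phi$ and $\Phi_*$ are natural.
\end{proof}

\begin{rmk}
As in \cite{KPS}, the target of $\Phi_*$ is singular homology defined using cubes. For every space this is naturally isomorphic to singular homology defined using simplices \cite{EM}. That comparison plays no part in the proof above.
\end{rmk}

\end{document}
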